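\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{fact}[lem]{Fact}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{questions}[lem]{Questions}
\newtheorem*{assumption*}{Assumption}
\newtheorem*{notation*}{Notation}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Path Vertex Covers of Chordal and Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi_k(G)$ be the least number of vertices meeting every $k$-vertex path of a graph $G$. Bujt\'as, Jakovac, and Tuza conjectured that $\psi_k(G)\leq(\omega-1)n/(\omega+k-2)$ for chordal graphs of order $n$ and clique number $\omega$. We show that this is true exactly when $\omega\leq 2$ or $k\leq 3$, and we determine the correct constant asymptotically. For planar graphs, we lower the bound on $\psi_3$ from $11n/15$ to $5n/7$, and we prove that $\psi_k\leq 2n/3$ for all $k\geq4$.
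\end{abstract}

\maketitle

\section*{Introduction}

\begin{assumption*}
All graphs are finite and simple. The letter $G$ denotes a graph with $n\geq1$ vertices, and $k\geq2$ is an integer. A \emph{$k$-path} is a path with $k$ vertices, not necessarily induced.
\end{assumption*}

A \emph{$k$-path vertex cover} of $G$ is a set of vertices that meets every $k$-path. The least size $\psi_k(G)$ of such a set was introduced by Bre\v{s}ar, Kardo\v{s}, Katreni\v{c}, and Semani\v{s}in~\cite{BKKS}; see~\cite{Tu} for a survey. Thus $\psi_2(G)$ is the vertex cover number, and $n-\psi_3(G)$ is the dissociation number. In algebraic terms, $\psi_k(G)$ is the height of the path ideal generated by the $k$-paths of $G$, in the sense of Conca and De Negri~\cite{CD}.

Every forest satisfies $\psi_k(G)\leq n/k$ by~\cite{BKKS}. We consider two conjectures that extend this bound to larger classes of graphs.

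The first concerns \emph{chordal} graphs, those with no induced cycle of length at least four. Bujt\'as, Jakovac, and Tuza~\cite{BJT} show that a chordal graph with clique number $\omega$ satisfies $\psi_k(G)\leq\omega n/(\omega+k-1)$, and they conjecture the stronger bound
\begin{equation}\tag{$*$}\label{conj}
\psi_k(G)\leq\frac{\omega-1}{\omega+k-2}\,n.
\end{equation}
The closest later work is that of Knauer and Ueckerdt~\cite{KU}, who study the more demanding problem of deleting vertices until every component has fewer than $k$ vertices. Extending work of Chappell and Pelsmajer~\cite{CP}, they prove a theorem that gives~\eqref{conj} for $k=3$. They also show that the analogue of~\eqref{conj} for components fails when $(k,\omega)=(4,3)$. Their example appears to work for paths too, so we claim no novelty for that one pair.

Our first result, proved in Theorem~\ref{thm:class}, decides the conjecture for every pair $(k,\omega)$. The new part is the ``only if'' direction.

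\begin{intthm}\label{A}
The inequality~\eqref{conj} holds for all chordal graphs with clique number $\omega$ if and only if $\omega\leq2$ or $k\leq3$.
\end{intthm}

To measure the failure, let $\rho(k,\omega)$ be the supremum of $\psi_k(G)/n$ over all chordal graphs with clique number $\omega$. The lower bound below is obtained in Theorem~\ref{thm:ratio}.

\begin{intthm}\label{B}
For all $k\geq3$ and $\omega\geq3$, one has
$$\frac{\omega}{\omega+k-1+\frac{2}{\omega-2}}\leq\rho(k,\omega)\leq\frac{\omega}{\omega+k-1}.$$
\end{intthm}

In particular, $k\rho(k,\omega)$ tends to $\omega$ as $k\to\infty$, where the conjecture predicts at most $\omega-1$. Both theorems rest on a construction, given in Section~\ref{sec:frames}, that converts the vertex weights of a graph into lengths of paths.

The second conjecture says that $\psi_3(G)\leq 2n/3$ for every planar graph; see~\cite[Problem 7.5]{Tu}. It would follow from the conjecture of Albertson and Berman~\cite{AB} that planar graphs have induced forests on half of their vertices, but that conjecture was recently disproved~\cite{Jung,Mak}. The best earlier bound known to us comes from Borodin's induced forests on $2n/5$ vertices~\cite{Bor}; see~\cite{BJT}. It is $\psi_k(G)\leq(3k+2)n/(5k)$, which is $11n/15$ for $k=3$ and first reaches $2n/3$ at $k=6$. In Section~\ref{sec:planar} we prove the following; see Theorems~\ref{thm:three} and~\ref{thm:four}.

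\begin{intthm}\label{C}
If $G$ is planar and $n\geq3$, then
$$\psi_3(G)\leq\frac{5n-2}{7}\qquad\text{and}\qquad\psi_k(G)\leq\frac{2n-1}{3}\quad\text{for all $k\geq4$}.$$
\end{intthm}

This gives the bound $2n/3$ in the cases $k=4,5$. For $k=3$ it is only a partial result, and we do not settle the planar conjecture.

\begin{notation*}
We write $G[X]$ for the subgraph induced by a vertex set $X$. We set $a_k(G)=n-\psi_k(G)$, the largest order of an induced subgraph with no $k$-path.
\end{notation*}

\section{Weighted Frames and Their Expansions}\label{sec:frames}

\begin{assumption*}
In this section, $k\geq3$ and $\omega\geq3$, and we set $t=\omega-1$.
\end{assumption*}

Here we build chordal graphs from vertex-weighted ones and bound their path vertex cover numbers from below. We begin with the building block.

\begin{defn}
Let $P^t_m$ be the graph on $\{1,\ldots,m\}$ in which $i$ and $j$ are adjacent when $0<|i-j|\leq t$. A \emph{strip} is a copy of $P^t_{k+t}$.
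\end{defn}

\begin{rmk}\label{rmk:glue}
If two chordal graphs are glued along a common clique, then every clique and every induced cycle of the union lies in one of the two. So the union is chordal, and its clique number is the larger of the two clique numbers. Adding one vertex at a time, we see that $P^t_m$ is chordal with clique number $\min\{m,\omega\}$.
\end{rmk}

A strip can be covered with $t$ vertices, but the next lemma shows that a long path then survives at one of two prescribed places.

\begin{lem}\label{lem:strip}
Let $W$ be a $k$-path vertex cover of $P^t_{k+t}$, and let $1\leq a\leq k$. Then $|W|\geq t$. If $|W|=t$, then $W$ is disjoint from at least one of the paths
$$1,2,\ldots,a\qquad\text{and}\qquad a+t,a+t+1,\ldots,k+t,$$
which have $a$ and $k+1-a$ vertices, respectively.
\end{lem}

\begin{proof}
Suppose that $|W|\leq t$, and list the vertices outside $W$ in increasing order. There are at least $k$ of them, so the list is not a path. Hence two consecutive entries differ by more than $t$, and $W$ contains $t$ consecutive integers. It follows that $W=\{i,\ldots,i+t-1\}$ for some $i$. If $i>a$, then $W$ misses the first path. If $i\leq a$, then $W$ misses the second.
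\end{proof}

We now arrange many strips so that the surviving paths interfere with each other.

\begin{defn}\label{def:frame}
A \emph{weighted frame} is a triple $(F,M,\lambda)$ as follows.
\begin{enumerate}[(1)]
\item $F$ is a chordal graph with clique number at most $\omega$.
\item $M$ is a non-empty matching in $F$. We write $U$ for the set of unmatched vertices.
\item $\lambda$ assigns a positive integer to each vertex of $F$, with $\lambda(u)+\lambda(v)=k+1$ for $uv\in M$, and $\lambda(u)=1$ for $u\in U$.
\end{enumerate}
The \emph{expansion} of the frame is obtained from $F$ by attaching a new strip for each edge $uv\in M$. The vertex $\lambda(u)$ of this strip is identified with $u$, and the vertex $\lambda(u)+t$ is identified with $v$.
\end{defn}

Interchanging $u$ and $v$ only reverses the strip, so the expansion is well defined.

\begin{defn}
Two distinct vertices $u,v$ of a weighted frame \emph{conflict} if $\lambda(u)+\lambda(v)\geq k$. A set $I\subseteq V(F)$ is \emph{admissible} if no component of $F[I]$ contains two conflicting vertices. We write $\beta$ for the largest size of an admissible set.
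\end{defn}

\begin{ex}\label{ex:frame}
Let $k=5$ and $\omega=3$. In the following frame, superscripts are weights and the edges of $M$ are doubled.
$$\xymatrix@R=7mm{
c^3\ar@{=}[d]\ar@{-}[r]&a^2\ar@{=}[r]&b^4\ar@{-}[rr]\ar@{-}[dr]&&x^4\ar@{=}[r]\ar@{-}[dl]&y^2\ar@{-}[r]\ar@{-}[dr]&z^3\ar@{=}[d]\\
d^3\ar@{-}[ur]&&&f^1&&&w^3
}$$
Here $|M|=4$ and $U=\{f\}$. The three triangles partition the vertex set, and any two vertices of one triangle conflict. Thus $\beta\leq3$.
\end{ex}

All of our lower bounds come from the next result.

\begin{prop}\label{prop:exp}
The expansion $G$ of a weighted frame $(F,M,\lambda)$ is chordal with clique number $\omega$, and
$$n=(\omega+k-1)|M|+|U|\qquad\text{and}\qquad\psi_k(G)\geq\omega|M|+|U|-\beta.$$
\end{prop}

\begin{proof}
Each strip is glued to $F$ along an edge, so the first claim follows from Remark~\ref{rmk:glue}. Since $M$ is a matching, the strips and $U$ partition $V(G)$. This gives the value of $n$.

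Let $W$ be a $k$-path vertex cover of $G$. By Lemma~\ref{lem:strip}, each strip contains at least $t$ vertices of $W$. Call a strip \emph{tight} if it contains exactly $t$. The same lemma shows that each tight strip contains a vertex $u$ of $F$ and a path $T_u$ that ends at $u$, has $\lambda(u)$ vertices, and avoids $W$. Choose one such vertex in each tight strip, and let $I_0$ be the set of chosen vertices. Set $I=I_0\cup(U\smallsetminus W)$. For $u\in U\smallsetminus W$, let $T_u$ be the one-vertex path $u$.

Every strip that is not tight contains at least $t+1=\omega$ vertices of $W$. Therefore
$$|W|\geq\omega|M|-|I_0|+|U\cap W|=\omega|M|+|U|-|I|.$$
It remains to show that $I$ is admissible.

Each strip contains at most one vertex of $I$, so the paths $T_u$ with $u\in I$ are pairwise disjoint. Suppose that conflicting vertices $u,v\in I$ are joined by a path $P$ in $F[I]$. Then $T_u\cup P\cup T_v$ is a path in $G$ that avoids $W$. It has at least $\lambda(u)+\lambda(v)\geq k$ vertices, a contradiction.
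\end{proof}

\section{Path Vertex Covers of Chordal Graphs}\label{sec:chordal}

This section contains the proofs of Theorems~\ref{A} and~\ref{B}. We first record the known upper bounds. Recall that a chordal graph with clique number $\omega$ has treewidth $\omega-1$.

\begin{fact}\label{fact:upper}
\begin{enumerate}[(a)]
\item If $G$ is a forest, then $\psi_k(G)\leq n/k$; see~\cite{BKKS}.
\item Let $G$ have treewidth at most $t$, where $t\geq1$, and let $c\geq1$. Then $G$ has an induced subgraph on at least $cn/(c+t+1)$ vertices whose components have at most $c$ vertices each. When $c=2$, there is such a subgraph on at least $2n/(t+2)$ vertices. See~\cite[Theorem 1]{KU}.
\end{enumerate}
\end{fact}

In our main construction, all matched vertices conflict with one another, and a few unmatched vertices connect them.

\begin{prop}\label{prop:main}
Let $k\geq3$ and $\omega\geq3$. Let $N$ be a positive even integer, and set $s=N(\omega-2)/2$. Then there is a chordal graph $G$ with clique number $\omega$ such that
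$$n=(\omega+k-1)s+N-1\qquad\text{and}\qquad\psi_k(G)\geq\omega s-1.$$
\end{prop}

\begin{proof}
Set $t=\omega-1$ and $F=P^t_{Nt-1}$, and let $U=\{t,2t,\ldots,(N-1)t\}$. The other vertices of $F$ are partitioned into the cliques
$$Q_j=\{(j-1)t+1,\ldots,jt-1\}\qquad\text{for $j=1,\ldots,N$}.$$
There are $N(t-1)=2s$ of these vertices. List them in increasing order, and pair the first with the second, the third with the fourth, and so on. Paired vertices differ by at most $2\leq t$, so the pairs form a matching $M$ of size $s$. Give the smaller vertex of each pair weight $\lceil k/2\rceil$ and the larger one weight $\lfloor k/2\rfloor+1$. Give the vertices of $U$ weight $1$. This is a weighted frame in which any two matched vertices conflict.

We claim that $\beta\leq N$. Let $I$ be admissible. If $I\subseteq U$, then $|I|\leq N-1$. Otherwise, let $Q_{j_1},\ldots,Q_{j_q}$ with $j_1<\cdots<j_q$ be the cliques $Q_j$ that meet $I$. Each contains exactly one vertex of $I$. For $1\leq i<q$, the vertices
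$$j_it,\ (j_i+1)t,\ \ldots,\ (j_{i+1}-1)t$$
form a path $L_i$ in $F[U]$. Its first vertex is adjacent to all of $Q_{j_i}$, and its last vertex is adjacent to all of $Q_{j_{i+1}}$. Since $I$ is admissible, some vertex of $L_i$ lies outside $I$. The paths $L_1,\ldots,L_{q-1}$ are pairwise disjoint, so
$$|I|\leq q+(N-1)-(q-1)=N.$$
This proves the claim. Now apply Proposition~\ref{prop:exp}.
\end{proof}

We can now deduce Theorem~\ref{B}.

\begin{thm}\label{thm:ratio}
For all $k\geq3$ and $\omega\geq3$, one has
$$\frac{\omega}{\omega+k-1+\frac{2}{\omega-2}}\leq\rho(k,\omega)\leq\frac{\omega}{\omega+k-1}.$$
\end{thm}

\begin{proof}
For the lower bound, let $N\to\infty$ in Proposition~\ref{prop:main}, noting that $N/s=2/(\omega-2)$. The upper bound is from~\cite{BJT}; it is also Fact~\ref{fact:upper}(b) with $c=k-1$.
\end{proof}

\begin{rmk}\label{rmk:range}
We have $\omega(\omega+k-2)-(\omega-1)(\omega+k-1)=k-1$. Hence the lower bound in Theorem~\ref{thm:ratio} exceeds the constant in~\eqref{conj} exactly when $k-1>2(\omega-1)/(\omega-2)$, that is, when
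$$(k-3)(\omega-2)>2.$$
Among the pairs $(k,\omega)$ with $k\geq4$ and $\omega\geq3$, this leaves $(5,3)$, $(4,3)$, and $(4,4)$.
\end{rmk}

For these pairs we use vertices of weight $k-1$, which conflict even with unmatched vertices. One unmatched simplicial vertex can then constrain several neighbors at once, as in the example of Knauer and Ueckerdt~\cite[Section 6]{KU}.

\begin{ex}\label{ex:five}
Let $(k,\omega)=(5,3)$, and let $G$ be the expansion of the frame in Example~\ref{ex:frame}. Proposition~\ref{prop:exp} gives $n=7\cdot4+1=29$ and $\psi_5(G)\geq3\cdot4+1-3=10$. The right side of~\eqref{conj} is $29/3<10$.
\end{ex}

\begin{prop}\label{prop:four}
For $k=4$ and each $\omega\geq3$, some chordal graph with clique number $\omega$ violates~\eqref{conj}.
\end{prop}

\begin{proof}
Set $t=\omega-1$. On the vertices $x_1,\ldots,x_\omega,y_1,\ldots,y_\omega,z$, let $F_0$ be the union of the edge $x_\omega y_\omega$ and the following cliques of size $\omega$:
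\begin{align*}
A&=\{x_1,\ldots,x_\omega\},\\
B_i&=\{y_1,\ldots,y_i\}\cup\{x_i,\ldots,x_t\}\qquad\text{for $i=1,\ldots,t$},\\
C&=\{y_1,\ldots,y_t,z\}.
\end{align*}
In the list $A,B_1,\ldots,B_t,C$, each clique after the first consists of one new vertex and $t$ vertices of the preceding clique. So $F_0$ is chordal with clique number $\omega$, by Remark~\ref{rmk:glue}. Match $x_i$ with $y_i$ for $i=1,\ldots,\omega$, and set $\lambda(x_i)=2$, $\lambda(y_i)=3$, and $\lambda(z)=1$.

Take a disjoint copy $F_0'$ of $F_0$, with the same matching and weights. Form $F$ from $F_0$ and $F_0'$ by adding a vertex $f$ of weight $1$ and the triangle $D=\{y_\omega,y'_\omega,f\}$. This gives a weighted frame with $|M|=2\omega$ and $|U|=3$.

The five cliques $A,C,A',C',D$ partition $V(F)$. Within each, any two weights add up to at least $4$. Thus $\beta\leq5$. By Proposition~\ref{prop:exp}, the expansion $G$ has $n=2\omega^2+6\omega+3$ and $\psi_4(G)\geq2\omega^2-2$. It follows that
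$$(\omega+2)\psi_4(G)\geq(\omega-1)(2\omega^2+6\omega+4)>(\omega-1)n,$$
contrary to~\eqref{conj}.
\end{proof}

Collecting the cases gives Theorem~\ref{A}.

\begin{thm}\label{thm:class}
Let $k\geq2$ and $\omega\geq1$. The inequality~\eqref{conj} holds for all chordal graphs with clique number $\omega$ if and only if $\omega\leq2$ or $k\leq3$.
\end{thm}

\begin{proof}
If $k\geq4$ and $\omega\geq3$, then~\eqref{conj} fails by Theorem~\ref{thm:ratio} and Remark~\ref{rmk:range}, together with Example~\ref{ex:five} and Proposition~\ref{prop:four}.

For the converse, let $G$ be chordal with clique number $\omega$. If $\omega=1$, then $\psi_k(G)=0$. If $\omega=2$, then $G$ is a forest, and~\eqref{conj} is Fact~\ref{fact:upper}(a). Now assume that $\omega\geq3$. Since $G$ is $\omega$-colorable, we have $a_2(G)\geq n/\omega$, which is~\eqref{conj} for $k=2$. Fact~\ref{fact:upper}(b) gives $a_3(G)\geq2n/(\omega+1)$, which is~\eqref{conj} for $k=3$.
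\end{proof}

\section{Path Vertex Covers of Planar Graphs}\label{sec:planar}

\begin{assumption*}
In this section, $G$ is planar and $n\geq3$.
\end{assumption*}

To prove Theorem~\ref{C}, we replace induced forests by induced subgraphs that have few edges and avoid certain short cycles. Two coloring theorems supply these subgraphs.

\begin{fact}\label{fact:color}
\begin{enumerate}[(a)]
\item (Kaiser and \v{S}krekovski~\cite{KS}) The vertices of every planar graph can be colored with two colors so that no cycle of length $3$ or $4$ is monochromatic.
\item (Four Color Theorem~\cite{AH,RSST}) Every planar graph has a proper vertex coloring with four colors.
\end{enumerate}
\end{fact}

The next lemma uses the vertex-deletion method by which Bujt\'as, Jakovac, and Tuza~\cite{BJT} bound $\psi_3$ and $\psi_4$ in terms of order and size. Their bounds are tight for the $4$-cycle and the $5$-cycle, respectively, and our hypotheses exclude these cycles.

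\begin{lem}\label{lem:sparse}
Let $H$ be a graph with $p\geq0$ vertices and $m$ edges.
\begin{enumerate}[\rm(a)]
\item If $H$ has no $4$-cycle, then $\psi_3(H)\leq(p+2m)/7$.
\item If $H$ is bipartite, then $\psi_4(H)\leq m/3$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $p$. Deleting a vertex of degree at least $3$ preserves each hypothesis. It lowers each right side by at least $1$ and each left side by at most $1$. So we may assume that all degrees are at most $2$. Both sides are additive over components, so we may also assume that $H$ is a path or a cycle. Taking every $k$th vertex, and one more on a cycle if necessary, gives $\psi_k(H)\leq\lfloor p/k\rfloor$ for a path and $\psi_k(H)\leq\lceil p/k\rceil$ for a cycle.

(a) For a path, we need $\lfloor p/3\rfloor\leq(3p-2)/7$. This is clear for $p=1,2$, and for $p\geq3$ we have $p/3\leq(3p-2)/7$. For a cycle, we have $p\neq4$, and we need $\lceil p/3\rceil\leq3p/7$. This holds for $p=3,5,6$, and for $p\geq7$ we have $(p+2)/3\leq3p/7$.

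(b) For a path, we need $\lfloor p/4\rfloor\leq(p-1)/3$. This is clear for $p=1,2,3$, and for $p\geq4$ we have $p/4\leq(p-1)/3$. For a cycle, $p$ is even, and we need $\lceil p/4\rceil\leq p/3$. This holds for $p=4$, and for even $p\geq6$ we have $\lceil p/4\rceil\leq(p+2)/4\leq p/3$.
\end{proof}

The next two results make up Theorem~\ref{C}.

\begin{thm}\label{thm:three}
One has $\psi_3(G)\leq(5n-2)/7$.
\end{thm}

\begin{proof}
Adding edges cannot decrease $\psi_3$, so we may assume that $G$ is a plane triangulation. Color $G$ as in Fact~\ref{fact:color}(a). Let $H_1$ and $H_2$ be the subgraphs induced by the two colors, where $H_i$ has $p_i$ vertices and $m_i$ edges.

None of the $2n-4$ faces is monochromatic, so each face has exactly one monochromatic edge. Every edge lies on two faces, and thus $m_1+m_2=n-2$. Neither $H_i$ has a $4$-cycle, so Lemma~\ref{lem:sparse}(a) gives
$$a_3(H_1)+a_3(H_2)\geq\frac{6(p_1+p_2)-2(m_1+m_2)}{7}=\frac{4n+4}{7}.$$
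Each $H_i$ is an induced subgraph of $G$, so $a_3(G)\geq a_3(H_i)$. It follows that $a_3(G)\geq(2n+2)/7$, as required.
\end{proof}

\begin{thm}\label{thm:four}
For all $k\geq4$, one has $\psi_k(G)\leq(2n-1)/3$.
\end{thm}

\begin{proof}
Since $\psi_k(G)\leq\psi_4(G)$, it suffices to treat $k=4$. Fix a proper coloring with four colors, by Fact~\ref{fact:color}(b). The six pairs of colors induce bipartite subgraphs $H_1,\ldots,H_6$. Each vertex of $G$ lies in three of them, and each edge lies in exactly one. As $G$ has at most $3n-6$ edges, Lemma~\ref{lem:sparse}(b) gives
$$6a_4(G)\geq\sum_{i=1}^6a_4(H_i)\geq3n-\frac{3n-6}{3}=2n+2.$$
Hence $a_4(G)\geq(n+1)/3$, as required.
\end{proof}

\begin{ex}
Any three vertices of the octahedron span a $3$-path. So this graph has $n=6$ and $\psi_3=4$. It attains both the bound in Theorem~\ref{thm:three} and the conjectured bound $2n/3$.
\end{ex}

Our results leave the following open.

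\begin{questions}
What is the exact value of $\rho(k,\omega)$ for $k\geq4$ and $\omega\geq3$? For instance, is $\rho(k,3)=3/(k+4)$ for all large $k$? Does the bound $\psi_k(G)\leq2n/3$ for planar graphs extend to $k=3$?
\end{questions}

\begin{thebibliography}{99}

\bibitem{AB}
M.~O. Albertson and D.~M. Berman, \emph{A conjecture on planar graphs}, Graph Theory and Related Topics (J.~A. Bondy and U.~S.~R. Murty, eds.), Academic Press, 1979, p.~357.

\bibitem{AH}
K.~Appel and W.~Haken, \emph{Every planar map is four colorable}, Contemp. Math., vol.~98, Amer. Math. Soc., 1989.

\bibitem{Bor}
O.~V. Borodin, \emph{On acyclic colorings of planar graphs}, Discrete Math. \textbf{25} (1979), 211--236.

\bibitem{BKKS}
B.~Bre\v{s}ar, F.~Kardo\v{s}, J.~Katreni\v{c}, and G.~Semani\v{s}in, \emph{Minimum $k$-path vertex cover}, Discrete Appl. Math. \textbf{159} (2011), 1189--1195.

\bibitem{BJT}
Cs.~Bujt\'as, M.~Jakovac, and Zs.~Tuza, \emph{The $k$-path vertex cover: general bounds and chordal graphs}, Networks \textbf{80} (2022), 63--76; arXiv:2105.02018.

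\bibitem{CP}
G.~G. Chappell and M.~J. Pelsmajer, \emph{Maximum induced forests in graphs of bounded treewidth}, Electron. J. Combin. \textbf{20} (2013), no.~4, Paper 8.

\bibitem{CD}
A.~Conca and E.~De~Negri, \emph{$M$-sequences, graph ideals, and ladder ideals of linear type}, J. Algebra \textbf{211} (1999), 599--624.

\bibitem{Jung}
H.~Jung, \emph{A $15/31$ counterexample family to the Albertson--Berman conjecture}, arXiv:2608.17350.

\bibitem{KS}
T.~Kaiser and R.~\v{S}krekovski, \emph{Planar graph colorings without short monochromatic cycles}, J. Graph Theory \textbf{46} (2004), 25--38.

\bibitem{KU}
K.~Knauer and T.~Ueckerdt, \emph{Clustered independence and bounded treewidth}, arXiv:2303.13655.

\bibitem{Mak}
M.~Makarov, \emph{A counterexample to the Albertson--Berman conjecture about induced forests in planar graphs}, arXiv:2608.13964.

\bibitem{RSST}
N.~Robertson, D.~Sanders, P.~Seymour, and R.~Thomas, \emph{The four-colour theorem}, J. Combin. Theory Ser. B \textbf{70} (1997), 2--44.

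\bibitem{Tu}
J.~Tu, \emph{A survey on the $k$-path vertex cover problem}, Axioms \textbf{11} (2022), no.~5, Paper 191; arXiv:2201.03397.

\end{thebibliography}

\end{document}
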